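# Work Statistics and Entropy Scaling at an Excited State Quantum Phase Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the large-$N$ work distribution of the Lipkin-Meshkov-Glick model quenched from a low-lying ferromagnetic eigenstate, with error bounds that are uniform across the excited state quantum phase transition. The probabilities are given by a squared Hermite function divided by the density of states. We deduce that the entropy of the diagonal ensemble grows as $\frac12\ln N$ for non-critical quenches and as $\frac12\ln N+\ln\ln N$ for the critical one, and we obtain the constants and the scaling function in closed form. Furthermore, we prove that symmetry breaking adds half a bit at the critical quench, within an error-function crossover, and displaces the entropy maximum by an amount of order $\sqrt{\ln\ln N/N}$. Finally, we show that the $k$-th excited doublet splits the maximum into exactly $k+1$ peaks in the scaling limit.

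## Prologue

The Lipkin-Meshkov-Glick (LMG) model [1] has an excited state quantum phase transition (ESQPT), where its density of states diverges logarithmically [2, 3]. Pérez-Fernández et al. [4] found that a quench to the critical energy leaves an anomalous energy distribution and survival probability. Mzaouali and collaborators [5] studied the work statistics numerically. They observed a dip in the work distribution, an entropy that peaks at the critical quench and grows like $\log N$, and an extra bit of entropy for symmetry-broken states beyond that quench. Kiely et al. [6] later gave general bounds on this entropy. Zhang et al. [7] fitted its maximum in an anharmonic LMG model by about $0.57\ln N$.

On the analytical side, Lerma-Hernández et al. [8] described the weights of a coherent state as a Gaussian times the level spacing, explicitly excluding critical energies. Kloc et al. [9] explained the loss of revivals quasiclassically. Zelditch and Zhou [10] proved central limit theorems and pointwise Weyl laws for coherent states. Quantization rules near the critical energy are also known [11]. To our knowledge, none of these works determines the entropy in the critical region.

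Our goal is to do so rigorously. For the ground state at field $h_i\in(0,1)$, quenched to the critical value $h_f^c=(1+h_i)/2$, we prove

$$
S_W=\frac12\ln N+\ln\ln\!\big(1024\,e^{\gamma}\lambda^3N\big)+\frac12\ln\frac{e\,x_i^2}{16\pi\lambda}+O\big((\ln N)^{-2}\big).\tag{1}
$$

Here $x_i=(1-h_i)/2$, $\lambda=\frac12\sqrt{1-h_i^2}$, $\gamma$ is Euler's constant, and entropies are in nats. This is a special case of a formula valid uniformly through the transition.

Sections 1 and 2 fix the setting, Section 3 constructs the eigenstates, and Section 4 treats the quench. The tools are classical: the discrete WKB method with Airy matching [12], and the reflection principle of molecular spectroscopy [13]. We prove the versions we need, because one turning point approaches the edge of the lattice at the ESQPT.

## 1. The LMG model

On the space of total spin $N/2$, let

$$
\mathcal H(h)=-\frac{S_x^2}{N}+h\hat n,\qquad \hat n=S_z+\frac N2 .
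$$

The parity $(-1)^{\hat n}$ is conserved. We label the eigenvectors of $\hat n$ by $t=n/2$, so the sector $r\in\{0,1\}$ is the lattice $t\in\mathbb Z+r/2$, $0\le t\le N/2$. In each sector,

$$
(\mathcal Hu)_t=b_tu_t-a_tu_{t+1}-a_{t-1}u_{t-1},\qquad a_t=\frac{\sqrt{(n+1)(n+2)(N-n)(N-n-1)}}{4N},
$$

$$
b_t=hn-2\alpha_t+\frac1{8N},\qquad \alpha_t=\frac{(n+\frac12)(N-n+\frac12)}{4N}.
$$

With $d=1+\min(t,N/2-t)$, we have $\alpha_t\asymp d$, and direct expansion gives

$$
\begin{gathered}
a_t=\sqrt{\alpha_t\alpha_{t+1}}\,\big(1+O(d^{-2})\big),\\
b_t-a_t-a_{t-1}=hn-4\alpha_t+O(d^{-1}),\qquad b_t+a_t+a_{t-1}=hn+O(d^{-1}).
\end{gathered}\tag{2}
$$

For an energy per spin $\mathsf e$, let $x_-<x_+$ be the roots of $x^2-(1-h)x-\mathsf e$, and put $x_0=\mathsf e/h$. Write $x_1=\max(x_-,x_0)$, $x_2=x_+$ and $x_3=\min(x_-,x_0)$. The classical density of states of one sector [3] is

$$
\nu(\mathsf e)=\frac1{2\pi}\int_{x_1}^{x_2}\frac{dx}{\sqrt{h(x_2-x)(x-x_1)(x-x_3)}}=\frac{K\!\big(\frac{x_2-x_1}{x_2-x_3}\big)}{\pi\sqrt{h(x_2-x_3)}},
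$$

where $K(m)$ is the complete elliptic integral with parameter $m$. For $0<h<1$, the ESQPT lies at $\mathsf e=0$. The expansion of $K$ at $m=1$ gives

$$
\nu(\mathsf e)=\frac{1+O(|\mathsf e|)}{2\pi\sqrt{h(1-h)}}\,\ln\frac{16h(1-h)^2}{|\mathsf e|},\qquad -\mathsf e\,\partial_{\mathsf e}\nu\asymp1,\qquad \partial_h\nu=O(\nu).\tag{3}
$$

## 2. Figures of merit

Fix $h_i\in(0,1)$ and an integer $k\ge0$. Let $\psi_k^r$ be the $k$-th eigenvector of $\mathcal H(h_i)$ in sector $r$, counting from zero. The final field $h=h_f$ may depend on $N$. It ranges over a compact set $\mathcal K\subset(0,\infty)\setminus\{h_i\}$ containing a neighborhood of $h_f^c$.

The work equals the final energy $E$ minus a constant. If $u_E$ are the normalized final eigenvectors in sector $r$, then its distribution, its entropy and the survival amplitude are

$$
P(E)=|\langle u_E|\psi_k^r\rangle|^2,\qquad S_W=-\sum_EP(E)\ln P(E),\qquad \chi(T)=\sum_EP(E)e^{-iET}.
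$$

We measure energies using

$$
\bar E=Nx_i(h_f-h_f^c),\qquad \sigma=|h_f-h_i|\sqrt{\lambda N},\qquad y=\frac{E-\bar E}{\sigma},\qquad \tau=\frac{\bar E}{\sigma}.
$$

For fixed $a\in(0,\frac12)$, define

$$
\mathcal G_a=\{E:\ |y|\le\ln N,\ |E|\ge N^a\},\qquad \delta=|E|^{-1/4}.
$$

The symbol $\tilde O$ means $O$ up to a fixed power of $\ln N$. All estimates are uniform in $h_f\in\mathcal K$. We write $\varphi_k$ for the normalized Hermite functions, so $\varphi_0(y)^2=e^{-y^2}/\sqrt\pi$.

We also use the continuity of the entropy [14]. If two vectors in $[0,1]^{N+1}$ are at $\ell^1$ distance $\eta\le\frac12$, their entropies satisfy

$$
|S-S'|\le\eta\ln\frac{N+1}{\eta}.\tag{4}
$$

## 3. Eigenstates at large $N$

### 3.1 Initial states

**Lemma 1.** Let $f_k(t)=\big(\frac{4}{\lambda N}\big)^{1/4}\varphi_k\big(\frac{2t-Nx_i}{\sqrt{\lambda N}}\big)$. With a suitable sign, $\|\psi_k^r-f_k\|=O(N^{-1/2})$. The corresponding eigenvalue is separated from the rest of its sector by a gap of order one.

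*Proof.* Put $\mathcal H'=\mathcal H(h_i)+Nx_i^2+\frac12$ and $q=(n-Nx_i)/\sqrt{\lambda N}$. By (2),

$$
\langle u|\mathcal H'|u\rangle=\sum_ta_t(u_{t+1}-u_t)^2+\sum_t\big(\lambda q^2+O(d^{-1})\big)u_t^2 .
$$

Near $q=0$ we have $a_t\simeq N\lambda^2/4$. Taylor expansion therefore gives $\|(\mathcal H'-\lambda(2k+1))f_k\|=O(N^{-1/2})$.

Conversely, consider eigenvectors with bounded eigenvalue. The quadratic form bounds their second moment in $q$ and their local discrete $H^1$ norm. Their rescaled linear interpolations are thus precompact in $L^2(\mathbb R)$. Orthonormal eigenvectors converge along subsequences to orthonormal eigenfunctions of $\lambda(-\partial_q^2+q^2)$.

Hence the $k$-th eigenvalue tends to $\lambda(2k+1)$, and the spectral theorem gives the norm estimate. ∎

### 3.2 The allowed region

Let $E\in\mathcal G_a$ and $v_t=\sqrt{\alpha_t}\,u_t$. By (2), the equation $\mathcal H(h_f)u=Eu$ becomes

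$$
v_{t+1}+v_{t-1}-2c(t)v_t=O(d^{-2})\max_{|t'-t|\le1}|v_{t'}|,\qquad c(t)=\frac{2ht-E}{2\alpha_t}-1.\tag{5}
$$

Set $\xi=(2t+\frac12)/(N+1)$. Evaluate the roots of Section 1 at $\tilde h=hN/(N+1)$ and $\tilde{\mathsf e}=(E+\frac h2)N/(N+1)^2$. Then, exactly,

$$
1-c=\frac{2(x_+-\xi)(\xi-x_-)}{\xi(1-\xi)},\qquad 1+c=\frac{2\tilde h(\xi-x_0)}{\xi(1-\xi)}.\tag{6}
$$

At $\mathsf e=\bar E/N$, the roots $x_\pm$ are $x_i$ and $h_f^c-h_f$, so $x_+-x_-=|h_f-h_i|$. Also $x_+-x_0=x_+(1-x_+)/h$. Consequently, on $\mathcal G_a$ the quantities $x_2-x_1$ and $1-x_2$ are bounded below, and $x_1\asymp-x_3\asymp|E|/N$.

The allowed region $|c|\le1$ is therefore an interval $[t_1,t_2]$, with $t_1\asymp|E|$ and $t_2\asymp N$. We have $c(t_2)=1$ and $c(t_1)=-\operatorname{sign}E$. Put

$$
\kappa=\arccos c,\qquad s=\sin\kappa,\qquad \theta(t)=\int_t^{t_2}\kappa .
$$

From (6),

$$
s^2\asymp\frac{(t-t_1)(t_2-t)}{Nt},\qquad c'=O(t^{-1}),\qquad c''=O(t^{-2}),\qquad |c'(t_j)|\asymp t_j^{-1}.\tag{7}
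$$

The derivative bounds extend a distance of order $t_j$ beyond each turning point $t_j$.

Define the action $\mathcal N(E)=\theta(t_1)/\pi+t_1\mathbf 1_{E>0}$. The boundary terms cancel on differentiation, and (3) and (6) give

$$
\mathcal N'(E)=\frac1{2\pi}\int_{t_1}^{t_2}\frac{dt}{\alpha_ts}=\frac{N}{N+1}\,\nu\big|_{\tilde h,\tilde{\mathsf e}}=\nu(E/N)\big(1+O(|E|^{-1})\big).\tag{8}
$$

In particular, $1\lesssim\mathcal N'\lesssim\ln N$.

**Lemma 2.** On $I=[t_1+\sqrt{t_1},\,t_2-\sqrt{t_2}]$, every real solution has the form
$$
v_t=As^{-1/2}\big[\cos(\theta+\vartheta)+O(\delta)\big]
$$
with constants $A$ and $\vartheta$.

*Proof.* On $I$ we have $ts^2\gtrsim\sqrt{t_1}\gg1$. By (7), $\kappa'$ and $(\ln s)'$ are $O(t^{-1}s^{-2})$, and their derivatives are $O(t^{-2}s^{-4})$. For $w=s^{-1/2}e^{i\theta}$, Taylor expansion yields

$$
\frac{w_{t+1}+w_{t-1}}{w_t}=2\cos\kappa+i(s'-\kappa'\cos\kappa)+O(t^{-2}s^{-4}).
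$$

The middle term vanishes. Moreover, $\operatorname{Im}(w_{t+1}\bar w_t)=-1+o(1)$.

Write $(v_t,v_{t+1})=\operatorname{Re}[C_t(w_t,w_{t+1})]$. Then (5) implies $|C_{t+1}-C_t|\lesssim t^{-2}s^{-5}|C_t|$. By (7), $\sum_It^{-2}s^{-5}=O(t_1^{-1/4})=O(\delta)$. Thus $C_t$ is constant up to a relative error $O(\delta)$. ∎

### 3.3 Turning points

Fix $j\in\{1,2\}$, and put $L=t_j$ and $\ell=|2c'(t_j)|^{-1/3}\asymp L^{1/3}$. Let $z=\pm(t-t_j)/\ell$, with the sign chosen so that $z>0$ on the forbidden side, and let $\langle z\rangle=1+|z|$. Set $\tilde v_t=v_t$ if $c(t_j)=1$, and $\tilde v_t=(-1)^{t-r/2}v_t$ if $c(t_j)=-1$.

**Lemma 3.** Suppose a real solution $u$ obeys the boundary condition at the end of the lattice lying beyond $t_j$. From a bounded distance past $t_j$ to that end, $|u_t|$ is non-increasing and $\tilde v_t$ has constant sign. For $|t-t_j|\le\sqrt L\ln^2N$,

$$
\tilde v_t=B_j\big[\operatorname{Ai}(z)+\tilde O(L^{-1/4})\langle z\rangle^{-1/4}\big].\tag{9}
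$$

*Proof.* By (2) and (6), we have $|b_t-E|\ge a_t+a_{t-1}$ from a bounded distance past $t_j$ onward. Induction from the end site shows that each outward ratio of consecutive entries of $u$ lies in $(0,1]$, after removing the alternating sign when $c(t_j)=-1$. This proves the first claim.

Let $Z=\sqrt L\ln^2N/\ell$ and $\eta=(\ell Z/L)^2=\tilde O(L^{-1})$. For $|z|\le2Z$, equations (5) and (7) give

$$
\tilde v_{t+1}+\tilde v_{t-1}-2\tilde v_t=\ell^{-2}z\,\tilde v_t+O(\eta)\max_{|t'-t|\le1}|v_{t'}|.
$$

The sequences $\operatorname{Ai}(z)$ and $\operatorname{Bi}(z)$ satisfy the same equation with errors $O(\eta)\langle z\rangle^{-1/4}e^{\mp\zeta}$, where $\zeta=\frac23\max(z,0)^{3/2}$.

Let $M$ be the maximum of $\langle z\rangle^{1/4}|v_t|$ on $-2Z\le z\le Z$. By monotonicity, the maximum on $|z|\le2Z$ is $O(M)$. Denote by $X_t$ and $Y_t$ the discrete Wronskians of $\tilde v$ with $\operatorname{Bi}$ and with $\operatorname{Ai}$, and by $D_t$ that of $\operatorname{Ai}$ with $\operatorname{Bi}$. Then $|D_t|\asymp\ell^{-1}$, and

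$$
\tilde v_t=\frac{X_t\operatorname{Ai}(z)-Y_t\operatorname{Bi}(z)}{D_t}.
$$

The increments of $X_t$, $Y_t$ and $D_t$ are $O(\eta\langle z\rangle^{-1/2})$ times $Me^{\zeta}$, $Me^{-\zeta}$ and $1$, respectively. Sum those of $X_t$ and $D_t$ starting from $z=-2Z$. Sum those of $Y_t$ starting from $z=2Z$, where $|Y|\lesssim Me^{-\zeta(2Z)}$. For $-2Z\le z\le Z$ we obtain, with a constant $B_j$,

$$
\tilde v_t=B_j\operatorname{Ai}(z)+O\big((M+|B_j|)\,\ell^2\eta\sqrt Z\big)\langle z\rangle^{-1/4}.
$$

Since $\ell^2\eta\sqrt Z=\tilde O(L^{-1/4})$, taking the weighted maximum shows $M\lesssim|B_j|$. This gives (9). ∎

### 3.4 Levels and norms

**Lemma 4.** Put $\mu=\frac12$ for $E<0$, and $\mu=\frac r2$ for $E>0$. Apart from $O(1)$ levels at the edges of $\mathcal G_a$, the eigenvalues of sector $r$ in $\mathcal G_a$ correspond one-to-one to the solutions of

$$
\mathcal N(E)\in\mathbb Z+\mu,\tag{10}
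$$

and lie within $\tilde O(\delta)$ of them. Every normalized eigenvector with eigenvalue in $\mathcal G_a$ satisfies

$$
B_j^2=\frac{\ell}{\nu(E/N)}\big(1+\tilde O(\delta)\big),\qquad j=1,2.\tag{11}
$$

*Proof.* **Matching.** Consider allowed sites at distances between $\sqrt L$ and $2\sqrt L$ from $t_j$. Let $\tilde\kappa$ equal $\kappa$ if $c(t_j)=1$, and $\pi-\kappa$ otherwise. On these sites,

$$
\tilde\kappa=\ell^{-1}|z|^{1/2}\big(1+O(L^{-1/2})\big),\qquad \Big|\int_{t_j}^t\tilde\kappa\Big|=\tfrac23|z|^{3/2}+O(L^{-1/4}).
$$

The large-argument expansion of $\operatorname{Ai}$ turns (9) into

$$
\tilde v_t=B_j(\pi\ell s)^{-1/2}\Big[\cos\Big(\Big|\int_{t_j}^t\tilde\kappa\Big|-\frac\pi4\Big)+\tilde O(L^{-1/4})\Big].
$$

The phase advances through many periods in small steps, so this fixes both constants in Lemma 2. Put $A_j=B_j/\sqrt{\pi\ell}$. Throughout $I$, the solutions obeying the right and left boundary conditions are then

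$$
\begin{aligned}
v^{\rm R}_t&=A_2s^{-1/2}\big[\cos(\theta-\tfrac\pi4)+\tilde O(\delta)\big],\\
v^{\rm L}_t&=A_1s^{-1/2}\big[\cos\big(\theta-\tfrac\pi4-\pi(\mathcal N-\mu)\big)+\tilde O(\delta)\big].
\end{aligned}\tag{12}
$$

**Existence.** At the middle of $I$, where $s\asymp1$, their Wronskian is $A_1A_2[\pm\sin\pi(\mathcal N-\mu)+\tilde O(\delta)]$. Normalize each solution by its value at its own end site. The Wronskian is then continuous in $E$, and by Lemma 3 the signs of $A_1$ and $A_2$ are constant on each component of $\mathcal G_a$. Hence the Wronskian vanishes within $\tilde O(\delta)$ of every solution of (10), and nowhere else.

**Norm.** For an eigenvector, (12) gives $A_1^2=A_2^2(1+\tilde O(\delta))$. Write $A=A_2$. On $I$,

$$
\sum_Iu_t^2=\frac{A^2}{2}\sum_I\frac{1+\sin2\theta+\tilde O(\delta)}{\alpha_ts}.
$$

By (7) and (8), $\sum_I(\alpha_ts)^{-1}=2\pi\mathcal N'+O(\delta)$. Summation by parts bounds the sum containing $\sin2\theta$ by a constant times

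$$
\max_I(ts^2)^{-1}+\sum_I(ts^2)^{-2}=O(t_1^{-1/2}).
$$

By (9), the sites within $\sqrt L$ of $t_j$ contribute $O(A^2L^{-1/4})$. Beyond them lie $O(L)$ forbidden sites. On each of these, (9) and monotonicity give $u_t^2=\tilde O(A^2L^{-5/4})$. Altogether,
$$
\|u\|^2=\pi A^2\nu(E/N)\big(1+\tilde O(\delta)\big),
$$
which proves (11).

**Uniqueness.** Suppose two eigenvalues corresponded to the same solution of (10). They would differ by $\tilde O(\delta)$. Since $0\le\partial_E\theta\le\pi\mathcal N'$ and $\partial_E\ln s=O(t^{-1}s^{-2})$, their expressions (12) would agree up to $\tilde O(\delta)$. The mass outside $I$ is negligible, so the two eigenvectors would be asymptotically parallel. This contradicts orthogonality. ∎

## 4. Quench from the ferromagnetic phase

We can now compute the work distribution level by level. Put $s_k=-\int\varphi_k^2\ln\varphi_k^2$, so that $s_0=\frac12\ln(\pi e)$.

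**Theorem 1.** For the initial state $\psi_k^r$ and every eigenvalue $E\in\mathcal G_a$ of its sector,

$$
P(E)=\frac{\varphi_k(y)^2+\tilde O(\delta+N^{-1/8})}{\sigma\,\nu(E/N)}.\tag{13}
$$

The levels outside $\mathcal G_{2/5}$ carry total probability $\tilde O(N^{-1/10})$. Uniformly in $h_f\in\mathcal K$,

$$
S_W=\ln\sigma+s_k+\int_{|y|\le\ln N}\varphi_k(y)^2\,\ln\nu\Big(\frac{\bar E+\sigma y}{N}\Big)\,dy+\tilde O(N^{-1/10}).\tag{14}
$$

*Proof.* We have

$$
h_fn-4\alpha_t=\bar E+(h_f-h_i)(n-Nx_i)+\frac{(n-Nx_i)^2}{N}+O(1).
$$

So one turning point $t_j$, with $c(t_j)=1$ and $L\asymp N$, satisfies

$$
\frac{2t_j-Nx_i}{\sqrt{\lambda N}}=\pm y+\tilde O(N^{-1/2}),\qquad \ell^3=\frac{\alpha_{t_j}}{2|h_f-h_i|}\big(1+\tilde O(N^{-1/2})\big).\tag{15}
$$

Outside the window of Lemma 3, $f_k$ is smaller than every power of $N$. Inside it, $\alpha_t$ is constant up to a relative error $\tilde O(N^{-1/2})$. The error term of (9) contributes to $\sum_tf_kv_t/B_j$ at most

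$$
\tilde O(N^{-1/4})\,N^{-1/4}\,\ell Z^{3/4}=\ell N^{-1/4}\,\tilde O(N^{-1/8}).
$$

For the main term, each $t$-derivative of $\operatorname{Ai}(z)f_k(t)$ gains a factor $\tilde O(N^{-1/4})$. Poisson summation therefore replaces the sum by an integral, with an error smaller than every power of $N$.

The Fourier transform of $\operatorname{Ai}$ is $e^{ip^3/3}$, and that of $f_k$ is concentrated on frequencies of order $N^{-1/2}$. Using $|e^{i(\ell p)^3/3}-1|\le|\ell p|^3$, we get

$$
\int\operatorname{Ai}(z)f_k(t)\,dt=\ell\big[f_k(t_j)+O(N^{-3/4})\big].
$$

Thus

$$
\langle u_E|f_k\rangle=B_j\,\ell\,\alpha_{t_j}^{-1/2}\big[f_k(t_j)+\tilde O(N^{-3/8})\big].
$$

By Lemma 1, replacing $f_k$ by $\psi_k^r$ changes this amplitude by $O(N^{-1/2})$. Squaring and inserting (11) and (15) proves (13).

Now take $a=\frac25$, so that $\delta\le N^{-1/10}$, and let $g(E)=\varphi_k(y)^2/(\sigma\nu(E/N))$. Lemma 4 gives, for any function $F$ of bounded variation,

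$$
\sum_{E\in\mathcal G_a}F(E)=\int_{\mathcal G_a}F\,\mathcal N'\,dE+O\big(\sup|F|+\operatorname{Var}F\big).\tag{16}
$$

For $F=g$ and $F=-g\ln g$, the error is $\tilde O(N^{-1/2})$. The excluded interval $|E|<N^{2/5}$ has length $O(N^{-1/10})$ in the variable $y$. Hence $\sum g=1+\tilde O(N^{-1/10})$.

There are $\tilde O(\sqrt N)$ levels in $\mathcal G_a$, so (13) gives $\sum_{\mathcal G_a}|P-g|=\tilde O(N^{-1/10})$. Normalization now bounds the probability outside $\mathcal G_a$. By (4) we may replace $P$ by $g$ in the entropy, and (16) and (8) yield (14). ∎

It is convenient to specialize (14) to the critical window $|\tau|\le N^{1/4}$, where

$$
h_f=h_f^c+\tau\sqrt{\lambda/N}\,\big(1+O(N^{-1/4})\big).
$$

Define

$$
\Lambda=\ln\big(16\lambda^{3/2}\sqrt N\big),\qquad V_k(\tau)=\int\varphi_k(y)^2\ln|\tau+y|\,dy .
$$

Since $h_f^c(1-h_f^c)=\lambda^2$, equation (3) gives $2\pi\lambda\nu=(\Lambda-\ln|\tau+y|)(1+O(N^{-1/4}))$. The first factor exceeds $\Lambda/3$ for $|y|\le\ln N$. The variance of $\ln|\tau+y|$ under $\varphi_k^2$ is bounded uniformly in $\tau$. Expanding the logarithm in (14) about the mean therefore gives, uniformly in the window,

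$$
S_W=s_k+\ln\frac{x_i\sqrt N}{2\pi\sqrt\lambda}+\ln\big(\Lambda-V_k(\tau)\big)+O(\Lambda^{-2}).\tag{17}
$$

### 4.1 Symmetric ground state

Take $k=0$. For fixed $h_f\ne h_f^c$, equation (14) becomes

$$
S_W=\frac12\ln(\pi e\lambda N)+\ln\big(|h_f-h_i|\,\nu(\bar E/N)\big)+\tilde O(N^{-1/10}).
$$

At $h_f=h_f^c$, we insert $V_0(0)=-\frac\gamma2-\ln2$ into (17) and obtain (1).

The displayed terms of (1) have slope $\frac12+1/\ln(1024e^\gamma\lambda^3N)$ with respect to $\ln N$. For $h_i=\frac12$, this falls from about $0.58$ to $0.57$ as $N$ goes from $10^3$ to $10^4$. This suggests that the coefficient fitted in [7] reflects the double logarithm, although our proof does not cover their anharmonic term.

**Position of the peak.** We have $V_0'=2\mathcal D$, where $\mathcal D(\tau)=e^{-\tau^2}\int_0^\tau e^{x^2}dx$ is Dawson's function. So $V_0$ is even and increases with $|\tau|$, and $V_0(\tau)=\ln|\tau|+o(1)$ at infinity. By (17), every maximizer in the window has $\tau\to0$.

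Outside the window, $|E|/N\gtrsim N^{-1/4}$ throughout the integral in (14). For $h_f$ in a small fixed neighborhood of $h_f^c$, equation (3) then bounds $\nu$ by about half its peak value, while $\sigma$ changes only slightly. Elsewhere $\nu=O(1)$. In both cases $S_W$ lies below its peak by a fixed positive amount. The maximum over $\mathcal K$ is therefore attained at $h_f^c+o(N^{-1/2})$.

**The dip.** By (13) and (16), the cumulative distribution of $y$ tends to a Gaussian even at the critical quench. The double peak seen in [5] comes from the factor $1/\nu$. At $h_f^c$, a level with $|E|\asymp N^a$ has probability $1/(2-2a)+o(1)$ times that of a level on the shoulders $|E|\asymp\sqrt N/\ln N$. This ratio tends to $\frac12$ as $a\to0$.

**Absence of revivals.** At $h_f^c$, replace $P$ by $g$ in $\chi(T)$, and the eigenvalues by the solutions $E_m$ of (10). For $T\ge1$ this costs $\tilde O(TN^{-1/10})$. By (3) and (8), $d^2E_m/dm^2$ has constant sign on each component of $\mathcal G_{2/5}$. Its modulus lies between $N^{-1/2}$ and $N^{-2/5}$, up to logarithms.

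Van der Corput's test [15] states that if $\beta\le|F''|\le R\beta$ on an interval of length $X\ge1$, then $\sum e^{iF(m)}=O(RX\beta^{1/2}+\beta^{-1/2})$. With partial summation, it bounds the remaining sum by $\tilde O(T^{1/2}N^{-3/20})$. Hence

$$
|\chi(T)|^2=\tilde O(N^{-1/10})\qquad\text{for }1\le T\le N^{1/20}.
$$

This range extends far beyond the classical period $2\pi\nu\asymp\ln N$.

### 4.2 Symmetry-broken ground state

By (10), the two parity sectors interlace above the ESQPT, and all gaps in $\mathcal G_{2/5}$ are then $\gtrsim1/\ln N$. Below the ESQPT they form doublets, whose splitting we now bound. Let $Q=\operatorname{sign}S_x$, which reverses parity.

**Lemma 5.** Let $h\in\mathcal K\cup\{h_i\}$, and let $u$ be a normalized eigenvector of $\mathcal H(h)$ with $E\le-N^{2/5}$. For some $c_0>0$ and all large $N$,

$$
\|(\mathcal H-E)Qu\|+\|(1-Q^2)u\|\le e^{-c_0N^{2/5}}.
$$

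*Proof.* In the eigenbasis $|m\rangle$ of $S_x$, the matrix $\mathcal H$ is tridiagonal. Its diagonal is $hN/2-m^2/N$, and its off-diagonal entries have modulus at most $h(N+1)/4$. For $|m|\le R=\frac12\sqrt{N|E|}$, the eigenvalue equation implies

$$
|u_{m+1}|+|u_{m-1}|\ge2\cosh\beta\,|u_m|,\qquad \cosh\beta=1+\frac{|E|}{h(N+1)}.
$$

The maximum principle gives $|u_m|\le\cosh(\beta m)/\cosh(\beta(R-1))$, and $\beta R\asymp|E|$. The operators $[\mathcal H,Q]$ and $1-Q^2$ involve only sites with $|m|\le1$, which proves the claim. ∎

Combining this with the gaps in Lemmas 1 and 4, each doublet consists of $u$ and $Qu$, up to errors $e^{-c_1N^{2/5}}$ in both vectors and energies, for some $c_1>0$.

**Theorem 2.** Add $\epsilon S_x$ to both Hamiltonians, with $e^{-N^{1/3}}\le\epsilon\le N^{-3}$, and start in the ground state. Uniformly in $h_f\in\mathcal K$, the entropy is

$$
S_W^{\epsilon}=S_W+\frac{1+\operatorname{erf}\tau}{2}\,\ln2+\tilde O(N^{-1/10}),\tag{18}
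$$

where $S_W$ is given by (14) with $k=0$.

*Proof.* The perturbation has norm at most $\epsilon N$. Every singlet or doublet in $\mathcal G_{2/5}$ is separated from the remaining levels by $\gtrsim1/\ln N$. Singlet eigenvectors therefore change by $\tilde O(\epsilon N)$.

Within a doublet, the effective $2\times2$ matrix has off-diagonal entry $\epsilon\langle u|\,|S_x|\,|u\rangle\ge\epsilon/3$. Its other non-scalar terms are $\tilde O(\epsilon^2N^2+e^{-c_1N^{2/5}})$. The eigenvectors are thus $(1\pm Q)u/\sqrt2+\tilde O(N^{-1})$, with $u$ even. For the same reason, the initial state is $(1-Q)\psi_0^0/\sqrt2+\tilde O(N^{-1})$.

Below the ESQPT, its overlaps with the two members of a doublet are $\langle u|\psi_0^0\rangle$ and $0$, up to $\tilde O(N^{-1})$. The distribution there is unchanged. Above the ESQPT, the levels of both sectors receive probability $g/2$, up to a total error $\tilde O(N^{-1/10})$.

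By (4) and (16), the entropy increases by $\ln2$ times the probability of $E>0$. To the stated accuracy, that probability is $\int_{-\tau}^\infty\varphi_0^2=(1+\operatorname{erf}\tau)/2$. ∎

The excess is zero below the transition and one bit above it, as observed in [5]. At the critical quench it tends to exactly half a bit.

### 4.3 Weighted superposition

Now set $\epsilon=0$ and start from $\sqrt p\,\psi_k^0+\sqrt{1-p}\,\psi_k^1$, with $0<p<1$ fixed. We count neighboring levels as one outcome when their gap is below a resolution chosen anywhere between $e^{-N^{1/3}}$ and $(\ln N)^{-2}$.

Inside $\mathcal G_{2/5}$, this merges precisely the doublets, which receive probability $g$. Above the ESQPT, the two sectors receive $pg$ and $(1-p)g$. Equations (4), (13) and (16) give

$$
S_W^{(p)}=S_W+\mathsf b(p)\int_{-\tau}^{\infty}\varphi_k(y)^2\,dy+\tilde O(N^{-1/10}),\tag{19}
$$

where $\mathsf b(p)=-p\ln p-(1-p)\ln(1-p)$.

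**Corollary.** For $k=0$, every maximizer over $\mathcal K$ of $S_W^\epsilon$ or $S_W^{(p)}$ satisfies

$$
h_f-h_f^c=\big(1+o(1)\big)\sqrt{\frac{\lambda\ln\ln N}{N}}.\tag{20}
$$

*Proof.* Put $\tau_0=\sqrt{\ln\Lambda}$, and let $\mathsf b=\ln2$ in the case of (18). At $\tau_0$ the symmetric entropy is within $o(1)$ of its peak, and the excess is within $o(1)$ of its supremum $\mathsf b$. The argument of Section 4.1 therefore confines maximizers to the critical window. There, by (17), we must minimize

$$
G(\tau)=-\Lambda\ln\Big(1-\frac{V_0(\tau)}{\Lambda}\Big)+\frac{\mathsf b\Lambda}{2}\operatorname{erfc}\tau+O(\Lambda^{-1}).
$$

We have $G(\tau_0)=\ln\tau_0+o(1)$. Fix $0<\eta<1$.

- For $\tau\ge(1+\eta)\tau_0$, we have $G\ge V_0(\tau)-o(1)\ge\ln\tau_0+\ln(1+\eta)-o(1)$.
- For $\tau\le(1-\eta)\tau_0$, the complementary error function gives $G\gtrsim\Lambda^{\eta}/\tau_0\gg\ln\tau_0$.

Hence every minimizer satisfies $\tau/\tau_0\to1$, which is (20). ∎

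Symmetry breaking thus moves the entropy peak above the critical field, by more than the width $N^{-1/2}$ of the crossover.

### 4.4 Quenching from excited states

For $k\ge1$, the envelope in (13) has $k+1$ lobes. The case $k=1$ accounts for the bimodal distribution reported in [5]. By (17), for every $k$,

$$
\Lambda\big[S_W(\tau)-S_W(0)\big]\longrightarrow V_k(0)-V_k(\tau)\tag{21}
$$

locally uniformly in $\tau$. This limit does not depend on $h_i$.

The function $V_k$ is the logarithmic potential of a Hermite polynomial $H_k$, studied in [16]. Its derivative is the principal value of $\int\varphi_k(y)^2(\tau-y)^{-1}dy$. Orthogonality lets us take one factor $H_k(\tau)$ outside the integral. Rodrigues' formula then gives

$$
V_k'(\tau)=\frac{2(-1)^k}{2^kk!}\,H_k(\tau)\,\mathcal D^{(k)}(\tau).
$$

The functions $\mathcal D^{(k)}$ and $H_ke^{-\tau^2}$ are independent solutions of $F''+2\tau F'+2(k+1)F=0$. Their ratio is therefore strictly monotone on each of the $k+1$ intervals cut out by the zeros of $H_k$. It is unbounded at both ends of each interval, because $\mathcal D^{(k)}$ decays only as a power. So $\mathcal D^{(k)}$ has exactly $k+1$ simple zeros, interlacing those of $H_k$.

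Since $V_k\to\infty$ at infinity, the limit (21) has exactly $k+1$ local maxima, located at the zeros of $\mathcal D^{(k)}$. For $k=1$, they lie at the extrema $\tau\approx\pm0.924$ of Dawson's function. The critical quench is then a local minimum of the scaling function.

## 5. Summary

We obtained the work distribution and its entropy for quenches from any fixed low-lying ferromagnetic doublet, uniformly across the ESQPT. The logarithmic growth observed in [5] has coefficient $\frac12$, and the transition adds a term $\ln\ln N$ with the constants given in (1). The extra bit due to symmetry breaking switches on through the crossover (18) and displaces the maximum according to (20). For excited initial states, the single peak is replaced by $k+1$ peaks.

## Epilogue

The error exponent $1/10$ has not been optimized. Our estimates do not resolve individual levels at bounded distance from the critical energy. Those levels have negligible total weight here, but they dominate quenches from the paramagnetic into the ferromagnetic phase, which we have not treated. Extending (14) to that case, and to the anharmonic model of [7], are natural next steps.
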